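# Private Selection by Adaptive Search

Claude

*Autonomous unpublished manuscript*

**Abstract.** Selecting a good output from many differentially private candidates costs little more privacy than running one of them. The known algorithms with this guarantee are essentially random search, and can be exponentially slower than adaptive search. The exponential mechanism has a related problem: in high dimension it is sampled by a Markov chain, and its privacy rests on a convergence guarantee that is rarely available.

We show that every *reversible* search whose weights are stable under a change of one record can be run at essentially the privacy cost of one exact sample. This covers simulated tempering, local search over private candidates, and tree search with backtracking. Privacy holds on every dataset, for any number of steps, with no assumption on mixing. The output is accurate whenever the search mixes on the dataset at hand. For $\varepsilon$-stable searches the privacy loss is $O(\varepsilon)$ with overhead polynomial in $1/\delta$, and $O(\varepsilon\log(1/\delta))$ with overhead polynomial in $\log(1/\delta)$. We prove that the second bound is optimal for oracle algorithms making at most $\delta^{-c}$ calls.

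## 1. Introduction

Differential privacy [12] limits how much one person's record can influence the output of an algorithm.

**Definition 1.1.** A randomized algorithm $\mathcal M$ is *$(\varepsilon,\delta)$-differentially private* (DP) if $\Pr[\mathcal M(D)\in S]\le e^{\varepsilon}\Pr[\mathcal M(D')\in S]+\delta$ for all events $S$ and all datasets $D,D'$ that differ in one record. We write $\varepsilon$-DP when $\delta=0$.

Two basic tools choose a good option privately. The exponential mechanism [23] samples an option with probability exponential in a low-sensitivity score. The algorithm of Liu and Talwar [20] needs only that each candidate is itself $\varepsilon_1$-DP. It runs random candidates until one scores well, at a privacy cost of about $2\varepsilon_1$.

Neither tool says how to *search*. If a random candidate is good with probability $p$, the second takes about $1/p$ runs, and $p$ may be exponentially small. Liu and Talwar close their paper by asking whether adaptive search can be made private too.

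The exponential mechanism is usually implemented by Markov chain Monte Carlo, which is a form of adaptive search. The standard privacy argument needs the chain to converge on *all* datasets. Convergence is computationally hard to verify even on one [5], and composition over steps gives a cost that grows with the running time. Both settings raise the same question:

*Can an adaptive search be run at the privacy cost of its final answer, without knowing that the search works?*

It is not enough that each step is private (Proposition B.2). We show that the answer is yes under the following condition.

**Definition 1.2.** Let $P_D$ be a Markov chain on a finite set $X$ with a distinguished *root* $o$. Suppose that it is reversible with respect to *masses* $m_D>0$, where $m_D(o)=1$, and let $c_D(x,y)=m_D(x)P_D(x,y)$ be its *conductances*. The chain is *$\varepsilon$-stable* if changing one record of $D$ changes each mass, and each conductance with $x\ne y$, by a factor of at most $e^\varepsilon$.

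For example, the Metropolis chain for the exponential mechanism is stable, whatever the loss function and the public proposal. We use the chain only through an oracle that takes $x$ and returns a sample from $P_D(x,\cdot)$.

Our first algorithm makes a *round trip*. It walks from the root for a geometrically distributed time, and publishes the state it reaches only if a second such walk finds its way back.

**Theorem 1.3.** *Let $P_D$ be $\varepsilon$-stable with $\varepsilon\le1/100$, and let $\gamma\in(0,1)$. The round trip with stopping probability $\gamma$ satisfies the following.*

*(a) It is $(\varepsilon(32+6\ln\frac1\delta),\delta)$-DP for every $\delta\in(0,1)$.*

*(b) If on $D$ the expected time to hit $o$ from stationarity is at most $H$, then its output is within total variation distance $2\gamma H$ of the stationary distribution.*

*(c) It makes at most $2/\gamma$ oracle calls in expectation.*

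Part (a) does not depend on $\gamma$, on the size of $X$, or on mixing. Part (b), however, is useful only if the root has noticeable stationary probability. The usual remedy is tempering, which connects the root to the target through intermediate levels and reweights them.

A *search* is a chain as above with a public partition into levels $X_0=\{o\},X_1,\dots,X_h$, such that a step changes the level by at most one. Let $Z_i=m_D(X_i)$, and let $\pi_i$ be $m_D/Z_i$ restricted to $X_i$. The goal is to sample from $\pi_h$.

Someone who knew the $Z_i$ would give level $i$ the weight $1/Z_i$, so that all levels have equal mass. Call this reweighted chain, restricted to levels $0,\dots,j$, the *ideal chain of depth $j$*. The *return time* $H(D)$, defined in Section 2, measures how long the ideal chains take to reach the root. It is at most $(h+1)^2$ times the largest of their relaxation times.

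The $Z_i$ are unknown and depend on the data, and releasing them would cost privacy that grows with $h$. Our main algorithm learns them and keeps them secret.

**Theorem 1.4.** *Consider an $\varepsilon$-stable search with $\varepsilon\le2$, in which one record changes the masses on level $h$ by a factor of at most $e^{\varepsilon_1}$, where $\varepsilon_1\le\varepsilon$. Fix $\varepsilon_0\in(0,\varepsilon]$, $\beta,\delta\in(0,1/2)$ and $H\ge h$. There is an algorithm $\mathcal M$ such that*

*(a) $\mathcal M$ is $(2\varepsilon_1+\varepsilon_0,\delta)$-DP.*

*(b) On every dataset with $H(D)\le H$, its output is within total variation distance $\beta$ of $\pi_h$.*

*(c) On every dataset, it makes at most $\mathrm{poly}(H/\varepsilon)\,(\beta\delta)^{-O(\varepsilon/\varepsilon_0)}$ oracle calls in expectation.*

An exact sample from $\pi_h$ is $2\varepsilon_1$-DP, so the whole search adds only $\varepsilon_0$. For very small $\delta$ there is a faster version.

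**Theorem 1.5.** *For an $\varepsilon$-stable search with $\varepsilon\le1/700$, there is an $(O(\varepsilon\log\frac1\delta),\delta)$-DP algorithm that satisfies Theorem 1.4(b) and makes $\mathrm{poly}(H,1/\varepsilon,1/\beta,\log\frac1\delta)$ oracle calls in expectation.*

One of the two prices, polynomial time in $1/\delta$ or a factor $\log(1/\delta)$ in privacy, has to be paid.

**Theorem 1.6.** *There are constants $c,\delta_0>0$ such that for all $\varepsilon\in(0,1]$ and $0<\delta\le\min\{\delta_0,\varepsilon^2\}$, the following holds for some $h=\Theta(\log\frac1\delta)$. Let $\mathcal M$ be an oracle algorithm that is $(\varepsilon',\delta)$-DP on every $\varepsilon$-stable search with $h$ levels. Suppose that whenever $H(D)\le2h^3$, it makes at most $\delta^{-c}$ calls in expectation and outputs a state of level $h$ with probability at least $1/2$. Then $\varepsilon'\ge c\,\varepsilon\ln\frac1\delta$.*

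In particular, no algorithm with $\mathrm{poly}(H)$ calls has pure privacy loss $O(\varepsilon)$, in contrast with random search.

The parameter $H$ is only a time budget. If it is too small, the algorithms may output $\bot$ or a poor sample, but they remain private. We have not optimized constants or exponents. Three applications follow.

**The exponential mechanism without a mixing proof.** For any bounded loss, convex or not, we obtain an implementation that is always private and is accurate on every dataset where tempering mixes rapidly. An average-case mixing theorem therefore suffices for a worst-case privacy guarantee.

**Adaptive hyperparameter selection.** Local search over $\varepsilon_1$-DP training runs costs $2\varepsilon_1+\varepsilon_0$, as random search does. This answers the question of [20] for reversible searches.

**Checkpoints and early stopping.** One may extend promising partial runs and backtrack from failed ones, at about twice the privacy cost of a single run. The running time can be exponentially smaller than that of random search.

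### 1.1. Other Related Work

The selection algorithms of [20] were extended to Rényi privacy by Papernot and Steinke [25] and to high confidence by Cohen et al. [8]. Talwar [28] studies their oracle complexity, and Chaturvedi, Henzinger and Upadhyay [6] study the related testing problem. The closest work on adaptive tuning is that of Wang et al. [30]. They allow any adaptive proposal whose density stays between $c$ and $C$ times the prior, at an additional privacy cost of order $\ln(C/c)$. At constant privacy cost, each trial then finds a good candidate only a constant factor more often than a random trial does.

Analyses of private Markov chain Monte Carlo assume convergence on all datasets [31, 4], compose over steps [18], or use structure of the loss, such as convexity [14, 7, 2] or conditions on the Langevin drift [4]. Seeman, Reimherr and Slavković [26] sample the exponential mechanism exactly by regenerating at an artificial atom, which plays the role of our root. They need a known minorization constant. The perfect sampler of Göbel et al. [17] needs a known mixing time. The goal of unconditional privacy from a heuristic is due to Neel, Roth and Wu [24], who treat optimization heuristics that certify their own success. A Markov chain offers no such certificate.

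We use several known ideas. Geometric stopping is from [20], and the release test follows propose-test-release [11]. Simulated tempering is from [22, 16], and its weights are learned level by level as in [27, 15]. A forward and a backward run also appear in Fill's perfect sampler [13]. The proof of our key lemma adapts De Giorgi's level-set iteration [9] to electrical networks [10], interpolating along edges as in [29].

### 1.2. Organization

Section 3 analyzes the round trip. Section 4 proves Theorems 1.4 and 1.5, and Section 5 gives the applications. The appendices contain two deferred proofs and the lower bounds.

## 2. Preliminary and Notations

We write $a=e^{\pm t}b$ for $e^{-t}b\le a\le e^tb$. Two rooted reversible chains on $X$ are *$\eta$-close* if their masses and off-diagonal conductances agree up to $e^{\pm\eta}$. Primes refer to the second chain. An *oracle algorithm* calls the oracle only at the root or at states returned earlier, and outputs such a state or $\bot$. The adversary sees only the final output.

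Let $\tau\ge0$ be the hitting time of $o$, and let
$$\mathrm{Dir}(f,g)=\sum_{\{x,y\}}c(x,y)\,(f(x)-f(y))(g(x)-g(y)).$$
We abbreviate $\mathrm{Dir}(f,f)$ to $\mathrm{Dir}(f)$, and likewise for other forms. The function $g(x)=\mathbb E_x\tau$ satisfies $\mathrm{Dir}(g,u)=\sum_xm(x)u(x)$ whenever $u(o)=0$. By Cauchy–Schwarz,
$$\sum_x m(x)\,\mathbb E_x\tau=\sup_{u(o)=0}\frac{\big(\sum_xm(x)u(x)\big)^2}{\mathrm{Dir}(u)}.\tag{1}$$
Both sides are infinite for a reducible chain.

Given a search and positive weights $w_0=1,w_1,\dots,w_j$, the *reweighted chain* lives on $X_0\cup\dots\cup X_j$. It proposes a step of $P_D$ and rejects it if it goes above level $j$. Otherwise it accepts a move from level $i$ to level $i'$ with probability $\min\{1,w_{i'}/w_i\}$. Its masses are $w_im(x)$ and its conductances are $\min\{w_i,w_{i'}\}c(x,y)$. The ideal chain has $w_i=1/Z_i$. Define
$$H(D)=\max_{1\le j\le h}\ \sum_{i\le j}\mathbb E_{\pi_i}\big[\tau\text{ in the ideal chain of depth }j\big],$$
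with $H(D)=\infty$ if a level is empty. The inner sum is the left side of (1) for the ideal chain.

The root has stationary probability $1/(j+1)$ in that chain, so $u(o)=0$ implies $(\mathbb Eu)^2\le(j+1)\operatorname{Var}u$. With (1), this gives the bound by relaxation times stated in the introduction. Taking $u$ to be the indicator of $X_j$ in (1), and noting that the total conductance between levels $j-1$ and $j$ of the original chain is at most $\min\{Z_{j-1},Z_j\}$, we also get
$$1/H(D)\le Z_j/Z_{j-1}\le H(D).\tag{2}$$

## 3. Private selection by round trips

A *$\gamma$-walk* follows the chain and halts with probability $\gamma$ before each step.

> **Algorithm 1: the round trip.**
>
> 1. Run a $\gamma$-walk from $o$, and let $x$ be the state where it halts.
> 2. Run an independent $\gamma$-walk from $x$. If it visits $o$ (its starting point counts), output $x$. Otherwise output $\bot$.

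### 3.1. The output distribution

Let $\varphi(x)=\mathbb E_x(1-\gamma)^\tau$ be the probability that step 2 succeeds from $x$. Put
$$M=\sum_xm(x)\varphi(x),\qquad F=\sum_xm(x)\varphi(x)(1-\varphi(x)).$$

**Lemma 3.1.** *The first walk halts at $x$ with probability $m(x)\varphi(x)/M$. Hence Algorithm 1 outputs $x$ with probability $m(x)\varphi(x)^2/M$, and $\bot$ with probability $F/M$.*

*Proof.* By reversibility and the strong Markov property, the halting probability is
$$\gamma\sum_t(1-\gamma)^tP^t(o,x)=m(x)\,\gamma\sum_t(1-\gamma)^tP^t(x,o)=m(x)\varphi(x)\,\gamma\sum_t(1-\gamma)^tP^t(o,o).$$
The last sum does not depend on $x$. ∎

The second walk matters because it makes the output probability quadratic in $\varphi$, and so an electrical energy. Let $\lambda=\gamma/(1-\gamma)$, and define
$$J(f,g)=\mathrm{Dir}(f,g)/\lambda,\qquad\langle f,g\rangle=\sum_xm(x)f(x)g(x),\qquad\mathcal E(f,g)=J(f,g)+\langle f,g\rangle.$$
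We have $\varphi(o)=1$, and $P\varphi=(1+\lambda)\varphi$ away from $o$. Equivalently,
$$\mathcal E(\varphi,u)=0\quad\text{whenever }u(o)=0.\tag{3}$$
Thus $\varphi$ minimizes $\mathcal E$ among functions equal to $1$ at $o$. Taking $u=1-\varphi$ gives $\mathcal E(\varphi)=M$ and $J(\varphi)=F$.

### 3.2. Stability of the return probabilities

Fix two $\eta$-close chains with $0<\eta\le1/100$, and use the same $\gamma$ in both. Let $\xi=e^\eta(e^\eta-1)\le1.02\eta$. We first compare $\varphi$ and $\varphi'$ on average.

**Lemma 3.2.** *Let $v=\varphi-\varphi'$. Then*

*(a) $M'=e^{\pm\eta}M$;*

*(b) $\mathcal E(v)\le4\xi^2F$;*

*(c) $F'=e^{\pm6\eta}F$;*

*(d) $\sum_xm(x)\,|\varphi(x)^2-\varphi'(x)^2|\le5\eta F$.*

*Proof.* Part (a) holds because $M$ and $M'$ are the minima of forms that agree up to $e^{\pm\eta}$.

Both $v$ and $|v|$ vanish at $o$. By (3) and $J(|v|)\le J(v)$,
$$\langle\varphi,|v|\rangle=-J(\varphi,|v|)\le\sqrt{F\,J(v)}.$$
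Using (3) in both chains,
$$e^{-\eta}\mathcal E(v)\le\mathcal E'(v)=\mathcal E'(\varphi,v)-\mathcal E(\varphi,v)\le(e^\eta-1)\Big(\sqrt{F\,J(v)}+\langle\varphi,|v|\rangle\Big)\le2(e^\eta-1)\sqrt{F\,\mathcal E(v)}.$$
This proves (b). The triangle inequality gives $F'\le e^\eta J(\varphi-v)\le e^\eta(1+2\xi)^2F\le e^{6\eta}F$, and (c) follows by symmetry. The sum in (d) is at most $2\langle\varphi,|v|\rangle+\langle v,v\rangle\le(4\xi+4\xi^2)F\le5\eta F$. ∎

The ratio $\varphi/\varphi'$ need not be bounded pointwise. The key lemma says that its logarithm has exponential tails at scale $\eta$, in every network.

**Lemma 3.3.** *For $\delta\in(0,1)$, let $B=\{x:\varphi(x)>e^{\eta(15+3\ln(1/\delta))}\varphi'(x)\}$. Then $\sum_{x\in B}m(x)\varphi(x)^2\le\delta F$.*

*Proof.* Add a vertex $\dagger$ at which all functions vanish. Give the edge $\{x,y\}$ weight $c(x,y)/\lambda$, and the edge $\{x,\dagger\}$ weight $m(x)$. Call these weights $a_e$, and orient the edges arbitrarily. Then $\mathcal E(f,g)=\sum_ea_e\nabla_ef\,\nabla_eg$, and $a_e'=e^{\pm\eta}a_e$.

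For $t\ge0$ let $v_t=\varphi-e^t\varphi'$. Interpolate $v_t$ linearly along each edge $e$, and let $\theta_e(t)\in[0,1]$ be the fraction of the edge on which it is positive. Since $\varphi'\ge0$, $\theta_e(t)$ is nonincreasing in $t$. Hence so are the seminorms
$$\|f\|_t^2=\sum_e\theta_e(t)\,a_e(\nabla_ef)^2.$$
The edge $\{x,\dagger\}$ has $\theta_e(t)=1$ if $v_t(x)>0$, and $\theta_e(t)=0$ otherwise. Therefore
$$\sum_{x:\,v_t(x)>0}m(x)\varphi(x)^2\ \le\ \|\varphi\|_t^2\ \le\ F+\sum_{x:\,v_t(x)>0}m(x)\varphi(x)^2.\tag{4}$$

The function $u=\max\{v_t,0\}$ vanishes at $o$ and satisfies $\nabla_eu=\theta_e(t)\nabla_ev_t$. Applying (3) to it in both chains gives
$$\sum_e\theta_e(t)\,a_e\nabla_e\varphi\,\nabla_ev_t=0=\sum_e\theta_e(t)\,a'_e\nabla_e\varphi'\,\nabla_ev_t.$$
It follows that
$$e^{-\eta}\|v_t\|_t^2\le\sum_e\theta_e(t)\,a_e'(\nabla_ev_t)^2=\sum_e\theta_e(t)(a'_e-a_e)\nabla_e\varphi\,\nabla_ev_t\le(e^\eta-1)\|\varphi\|_t\|v_t\|_t.$$
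So $\|v_t\|_t\le\xi\|\varphi\|_t$ for every $t\ge0$.

Now let $s=6\eta$. We can recover $\varphi$ from two of the functions $v_t$, since $(e^s-1)\varphi=e^sv_t-v_{t+s}$. Taking $\|\cdot\|_{t+s}$ of both sides and using monotonicity,
$$\|\varphi\|_{t+s}\le\frac{e^s+1}{e^s-1}\,\xi\,\|\varphi\|_t\le\Big(1+\frac1{3\eta}\Big)\xi\,\|\varphi\|_t\le e^{-1}\|\varphi\|_t.$$

To start the iteration, note that $v_s(x)>0$ implies $\varphi(x)-\varphi'(x)>5\eta\,\varphi(x)$. By (4) and Lemma 3.2(b), $\|\varphi\|_s^2\le F+4\xi^2F/(25\eta^2)\le2F$. Hence $\|\varphi\|_{(i+1)s}^2\le2e^{-2i}F$ for all integers $i\ge0$.

Take $i=\lceil\frac12\ln\frac2\delta\rceil$. Then $(i+1)s\le\eta(15+3\ln\frac1\delta)$, and (4) completes the proof. ∎

*Proof of Theorem 1.3.* Apply the lemmas with $\eta=\varepsilon$. For $x\notin B$, the probability $m(x)\varphi(x)^2/M$ is at most $e^{2\varepsilon+2\varepsilon(15+3\ln(1/\delta))}$ times its value in the second chain. The set $B$ has probability at most $\delta F/M\le\delta$. The probability $F/M$ of $\bot$ changes by a factor of at most $e^{7\varepsilon}$. This proves (a).

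Let $\pi$ be the stationary distribution. Since $M\le m(X)$, the output is $x$ with probability at least $\pi(x)\varphi(x)^2$. Part (b) follows from $1-\varphi(x)^2\le2\gamma\,\mathbb E_x\tau$. Part (c) is immediate. ∎

## 4. Searching for the weights without releasing them

We estimate each weight by round trips in the chain built from the earlier weights. These estimates may be very far from $1/Z_j$, because the walks may miss most of a level. All we need is that they are nearly the same on neighboring datasets.

The danger is that a small discrepancy is amplified at each of the $h$ levels. Lemma 3.2(d) shows that a discrepancy in earlier weights affects the next weight only in proportion to the probability of a *failed* trip. That probability can be observed, and Lemma 3.2(c) shows that it is stable enough to be tested privately.

Assume $\varepsilon\le1/700$ for now. The algorithm has a parameter $k>0$. Set $\delta'=\delta/3$, $\beta'=\beta/4$, and
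$$\sigma_*=\frac{(\beta'\delta')^{1/k}}{200},\qquad\zeta=\frac{\sigma_*}{100H^2},\qquad\gamma=\frac{\beta'\zeta}{32H^5},\qquad N=\Big\lceil\frac{48}{\varepsilon^2\zeta}\ln\frac{6h}{\beta'\delta'}\Big\rceil.$$

> **Algorithm 2: tempered round trips.**
>
> 1. Set $w_0=1$. For $j=1,\dots,h$:
>    - Let $C_j$ be the reweighted chain on levels $0,\dots,j$ with weights $w_0,\dots,w_{j-1},w_{j-1}$. Run $N$ round trips in $C_j$.
>    - Let $\hat a$, $\hat b$, $\hat f$ be the fractions that output a state of level $j$, the root, and $\bot$.
>    - Let $s_j=(\hat f+\zeta)/\min\{\hat a,\hat b\}$. If $s_j>1/100$, including $s_j=\infty$, output $\bot$ and halt.
>    - Set $w_j=w_{j-1}\hat b/\hat a$.
> 2. Let $\sigma=\max_js_j$ and $g(\sigma)=\delta'/(\delta'+(200\sigma)^k)$. With probability $1-g(\sigma)$, output $\bot$ and halt.
> 3. Run $N$ new round trips in $C_h$. Output the first state of level $h$ that they produce, or $\bot$ if there is none.

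The expected number of oracle calls is at most
$$2(h+1)N/\gamma=\mathrm{poly}\big(H,1/\varepsilon,1/\beta,1/\sigma_*,\log(1/\delta)\big).\tag{5}$$

### 4.1. Accurate runs

At stage $j$, let $\varphi,M,F$ refer to $C_j$. Let $A=\sum_{x\in X_j}m(x)\varphi(x)^2$, where $m$ denotes the original masses. By Lemma 3.1, the three fractions have expectations
$$a=w_{j-1}A/M,\qquad b=1/M,\qquad f=F/M.$$

A *run* is a transcript of step 1. It is *accurate* if $|\hat p-p|\le\frac\varepsilon4(p+\zeta)$ for each $p\in\{a,b,f\}$ at each stage that it reaches. By Bernstein's inequality, each of these conditions fails with probability at most $2e^{-N\varepsilon^2\zeta/48}$, given the earlier stages. So the run is accurate with probability at least $1-\beta'\delta'$.

In an accurate run, $\hat f+\zeta=e^{\pm\varepsilon}(f+\zeta)$. Also, if $p\ge\zeta$ or $\hat p\ge2\zeta$, then $p\ge\zeta$ and $\hat p=e^{\pm\varepsilon}p$. Consequently
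$$w_{j-1}\hat b/\hat a=e^{\pm2\varepsilon}/A\qquad\text{whenever }a,b\ge\zeta.\tag{6}$$

If an accurate run completes step 1, then at stage $h$ we have $\hat a\ge100\zeta$, so $a\ge\zeta$. Step 3 then fails with probability at most $e^{-\zeta N}\le\beta'\delta'$. Conditioned on success, it samples from
$$\rho(x)=m(x)\varphi(x)^2/A,\qquad x\in X_h.$$
For such a run, let $\nu$ be the mixture that follows $\rho$ with probability $g(\sigma)$ and is $\bot$ otherwise. For a run that halts in step 1, let $\nu$ be the point mass at $\bot$. Let $\bar\nu$ be the average of $\nu$ conditioned on accuracy. We have shown that
$$\Pr[\text{Algorithm 2 outputs }x]\ge(1-2\beta'\delta')\,\bar\nu(x)\qquad\text{for all }x\in X_h\cup\{\bot\}.\tag{7}$$

### 4.2. Privacy

Fix two $\varepsilon$-close searches, and any accurate run on each. The following lemma is the step that prevents amplification.

**Lemma 4.1.** *Suppose that both runs reach stage $j$, that $w_i'=e^{\pm6\varepsilon}w_i$ for all $i<j$, and that $s_j\le1/100$. Then at stage $j$,*

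*(a) $f/a\le1.01s_j$ and $\sum_{x\in X_j}m(x)|\varphi(x)^2-\varphi'(x)^2|\le36\varepsilon s_jA$;*

*(b) $A'=e^{\pm2\varepsilon}A$ and $s_j'=e^{\pm70\varepsilon}s_j$;*

*(c) if neither run halts at this stage, then $w_j'=e^{\pm6\varepsilon}w_j$.*

*Proof.* The chains $C_j$ and $C_j'$ are $\eta$-close with $\eta=7\varepsilon\le1/100$. Since $s_j\le1/100$, we have $\hat a,\hat b\ge100\zeta$. Accuracy gives $a,b\ge99\zeta$ and $f/a\le e^{2\varepsilon}s_j\le1.01s_j$. By Lemma 3.2(d), the sum in (a) is at most $5\eta F/w_{j-1}=35\varepsilon(f/a)A$. This proves (a).

So replacing $\varphi$ by $\varphi'$ changes $A$ by a relative amount of at most $0.36\varepsilon$. Replacing $m$ by $m'$ changes it by a factor $e^{\pm\varepsilon}$. Hence $A'=e^{\pm2\varepsilon}A$. Lemma 3.2(a) and (c) now give
$$a'=e^{\pm15\varepsilon}a,\qquad b'=e^{\pm7\varepsilon}b,\qquad f'=e^{\pm49\varepsilon}f.$$
In particular $a',b'\ge\zeta$, so the estimates of $a'$, $b'$ and $f'+\zeta$ are also correct up to $e^{\pm\varepsilon}$. Thus $|\ln(s_j'/s_j)|\le(49+15+4)\varepsilon$, which proves (b). Part (c) follows from (6) for both runs and $A'=e^{\pm2\varepsilon}A$. ∎

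The bound $6\varepsilon$ is the same in the hypothesis and the conclusion. By induction it holds for as long as neither run has halted.

**Lemma 4.2.** *Algorithm 2 is $(\varepsilon',\delta)$-DP in each of the following cases:*

*(a) $k=\ln(1/\delta')$ and $\varepsilon'=\varepsilon(213+112k)$;*

*(b) $k=\varepsilon_0/(70\varepsilon)$ and $\varepsilon'=2\varepsilon_1+\varepsilon_0$, with $\varepsilon_0,\varepsilon_1$ as in Theorem 1.4.*

*Proof.* It suffices to prove, for every pair of accurate runs and every event $S$, that
$$\nu(S)\le e^{\varepsilon'}\nu'(S)+\delta'.\tag{8}$$
Indeed, averaging gives the same inequality for $\bar\nu$ and $\bar\nu'$. By (7), the two output distributions then satisfy it with $\delta'+2\beta'\delta'\le\delta$ in place of $\delta'$.

Suppose first that some run halts in step 1, and let $j$ be the first stage at which one does. If the other run continues, Lemma 4.1(b), applied with that run in the unprimed role, shows that its statistic at stage $j$ is at least $e^{-70\varepsilon}/100\ge1/200$. It therefore passes step 2 with probability at most $g(1/200)\le\delta'$. Both $\nu$ and $\nu'$ give $\bot$ probability at least $1-\delta'$, and (8) follows.

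Now suppose that neither run halts in step 1. Then $\sigma'=e^{\pm70\varepsilon}\sigma$, so both $g$ and $1-g$ agree in the two runs up to $e^{\pm70k\varepsilon}$. It remains to compare $\rho$ and $\rho'$.

For (a), apply Lemma 3.3 to $C_h$ and $C_h'$, with $\eta=7\varepsilon$ and parameter $\delta'$. The exceptional set has $\rho(B\cap X_h)\le\delta'f/a\le\delta'$. Outside it,
$$\rho(x)\le e^{\varepsilon+2\varepsilon+14\varepsilon(15+3k)}\rho'(x).$$
Adding $70k\varepsilon$ to the exponent gives (8).

For (b), let $\tilde\rho$ be the distribution on $X_h$ proportional to $m\varphi'^2$. By Lemma 4.1(a), its total variation distance from $\rho$ is at most $36\varepsilon s_h\le\sigma$. Since $\rho'$ is proportional to $m'\varphi'^2$, we have $\tilde\rho\le e^{2\varepsilon_1}\rho'$. So (8) holds with additive term $g(\sigma)\sigma$. Finally, $k\le1$ and $\sigma\le1/100$ give
$$g(\sigma)\,\sigma\le\delta'(200\sigma)^{1-k}/200\le\delta'.\qquad∎$$

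### 4.3. Utility

**Lemma 4.3.** *If $H(D)\le H$, the output of Algorithm 2 is within total variation distance $\beta$ of $\pi_h$.*

*Proof.* Fix an accurate run. We show by induction on $j$ that
$$s_j\le\sigma_*,\qquad A\ge(1-\beta')Z_j,\qquad w_jZ_j\in[1/2,2].$$
The last claim holds for $j=0$.

By the induction hypothesis and (2), every weight of $C_j$ is within a factor $2H$ of its ideal value. Compared with the ideal chain, the numerator in (1) grows by at most $(2H)^2$, and the denominator shrinks by at most $2H$. So (1) is at most $8H^4$ for $C_j$.

Since $1-\varphi(x)\le\gamma\,\mathbb E_x\tau$ and $M\ge1$, we obtain
$$f\le F\le8\gamma H^4\le\zeta,\qquad w_{j-1}(Z_j-A)\le16\gamma H^4\le\frac{\beta'}{2H}\le\beta'w_{j-1}Z_j.$$
Thus $(1-\beta')Z_j\le A\le Z_j$. The total mass of $C_j$ is at most $2j+2H\le4H$, so $M\le4H$ and $a,b\ge1/(10H^2)$. Hence $s_j\le20e^{2\varepsilon}\zeta H^2\le\sigma_*$, and (6) gives $w_jZ_j\in[1/2,2]$. This completes the induction.

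The run therefore completes step 1, and $g(\sigma)\ge1-\beta'$. Since $\rho\ge\pi_h\varphi^2$, the distance between $\rho$ and $\pi_h$ is at most $1-A/Z_h\le\beta'$. By (7), the total error is at most $4\beta'=\beta$. ∎

*Proof of Theorems 1.4 and 1.5.* With $k=\ln(1/\delta')\ge1$ we have $\sigma_*\ge\beta'/(200e)$. Theorem 1.5 follows from Lemma 4.2(a), Lemma 4.3 and (5).

With $k=\varepsilon_0/(70\varepsilon)$ we have $1/\sigma_*=(\beta\delta)^{-O(\varepsilon/\varepsilon_0)}$. Lemma 4.2(b), Lemma 4.3 and (5) give Theorem 1.4 for $\varepsilon\le1/700$. Appendix A.1 extends it to $\varepsilon\le2$. ∎

## 5. Applications

The first two applications share a construction. Let $m_1\ge\dots\ge m_h\ge0$ be weights on a finite set $\Omega$, where $m_1$ is a distribution that we can sample. Let $K_i$ be reversible with respect to $m_i$. The *tempering search* has the states $(x,i)$ with $m_i(x)>0$, and a root. From $(x,i)$ it does one of the following, each with probability $1/3$:

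- It takes a step of $K_i$.
- It moves to $(x,i+1)$ with probability $m_{i+1}(x)/m_i(x)$, and otherwise stays. Here $m_{h+1}=0$.
- It moves to $(x,i-1)$, or to the root if $i=1$.

From the root it moves with probability $1/3$ to $(x,1)$, where $x\sim m_1$. The masses are $m_i(x)$. The conductances are $m_i(x)K_i(x,y)/3$ within a level, and $m_i(x)/3$ on the edge below $(x,i)$.

The following is a standard decomposition estimate (compare [21]). We prove it in Appendix A.2.

**Lemma 5.1.** *If $Z_i\ge pZ_{i-1}$ for all $i$, and every $K_i$ has relaxation time at most $T\ge1$, then $H(D)\le6h^3T/p$.*

### 5.1. The exponential mechanism

**Corollary 5.2.** *Let $\ell(x,D)\in[0,L]$ be any loss of sensitivity $1$, where $L\ge1$. Let $\mu$ be a samplable prior, and let $Q$ be a public proposal kernel reversible with respect to $\mu$. For $\varepsilon\le2$ and $T\ge1$, there is a $(3\varepsilon,\delta)$-DP algorithm with the following properties.*

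*(a) It evaluates the loss $\mathrm{poly}(T,L,1/\varepsilon,1/\beta,1/\delta)$ times in expectation.*

*(b) Suppose that on the actual dataset, the Metropolis chain for $\mu e^{-\alpha\ell}$ has relaxation time at most $T$ for every $\alpha\in[0,\varepsilon]$. Then the output is within total variation distance $\beta$ of the distribution proportional to $\mu e^{-\varepsilon\ell}$.*

*Proof.* Take $m_i=\mu e^{-\alpha_i\ell}$, where $0=\alpha_1<\dots<\alpha_h=\varepsilon$ have gaps at most $1/L$ and $h=O(L)$. The Metropolis conductance is $\mu(x)Q(x,y)e^{-\alpha_i\max\{\ell(x),\ell(y)\}}$, so the search is $\varepsilon$-stable. Apply Lemma 5.1 with $p=1/e$, and Theorem 1.4 with $\varepsilon_1=\varepsilon_0=\varepsilon$. ∎

Theorem 1.5 gives a version with time polynomial in $\log(1/\delta)$. The hypothesis in (b) can be weakened to a bound on $H(D)$, which allows multimodal losses on which tempering mixes but the cold chain does not.

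Other kernels work too. Glauber dynamics gives a $3\varepsilon$-stable search. Metropolis–Hastings with a data-dependent $\varepsilon$-DP proposal gives a $2\varepsilon$-stable search.

### 5.2. Hyperparameter selection

Let $\mathcal M_\theta$ be an $\varepsilon_1$-DP candidate for each $\theta$ in a finite set, with $\varepsilon_1\le1$. Its output $y$ includes a score $q(y)$. Fix a prior $\mu$ and a public $\mu$-reversible proposal $Q$. Fix also public functions $1=g_1\ge\dots\ge g_h\ge0$ of the score. Put
$$m_i(\theta,y)=\mu(\theta)\Pr[\mathcal M_\theta(D)=y]\,g_i(q(y)).$$

The kernel $K_i$ proposes $\theta'\sim Q(\theta,\cdot)$, runs $\mathcal M_{\theta'}(D)$ to get $y'$, and accepts with probability $\min\{1,g_i(q(y'))/g_i(q(y))\}$. This is a pseudo-marginal chain [3], and it needs only samples from the candidates. Its conductance is
$$\mu(\theta)Q(\theta,\theta')\,\Pr[\mathcal M_\theta(D)=y]\,\Pr[\mathcal M_{\theta'}(D)=y']\,\min\{g_i(q(y)),g_i(q(y'))\}.$$
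So the search is $2\varepsilon_1$-stable, and its masses change by at most $e^{\varepsilon_1}$. Theorem 1.4 gives the following.

**Corollary 5.3.** *For $\varepsilon_0\le2\varepsilon_1$, this local search can be run with $(2\varepsilon_1+\varepsilon_0,\delta)$-DP, using $\mathrm{poly}(H/\varepsilon_1)(\beta\delta)^{-O(\varepsilon_1/\varepsilon_0)}$ candidate runs in expectation. Its output is within $\beta$ of $\pi_h$ whenever $H(D)\le H$.*

The privacy cost does not depend on how sharply $g_h$ favors high scores. If $g_h$ is the indicator of scores above a threshold, then $\pi_h$ is exactly the distribution sampled by the thresholding algorithm of [20]. That algorithm needs about $1/Z_h$ runs, whereas ours depends on the return time.

Approximately private candidates are also allowed. Two $(\varepsilon_1,\delta_1)$-indistinguishable distributions are each within total variation distance $\delta_1$ of a pair that is $(\varepsilon_1,0)$-indistinguishable [19]. If $R$ is the bound (5) on expected calls, coupling the calls adds $(1+e^{2\varepsilon_1+\varepsilon_0})R\delta_1$ to $\delta$.

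### 5.3. Checkpoints and early stopping

Consider a randomized procedure with $h$ stages. Each stage may draw new hyperparameters, continue training from the last checkpoint, and abandon the run. Assume only that the full history of *one* run is $\varepsilon$-DP, with $\varepsilon\le2$.

Let $X_i$ be the histories that survive $i$ stages, and let $m(y)$ be the probability of history $y$. As in the chain of Sinclair and Jerrum [27], the search with probability $1/2$ undoes the last stage, and with probability $1/2$ attempts the next one. It stays in place if the move is impossible or the attempt is abandoned. The edge from $y$ to its parent has conductance $m(y)/2$, so the search is $\varepsilon$-stable.

For $y\in X_i$ and $l\ge i$, let $\pi_l(y)$ be the probability that a history drawn from $\pi_l$ extends $y$. Let
$$\kappa=\max_{i\le l}\sum_{y\in X_i}\frac{\pi_l(y)^2}{\pi_i(y)}.$$
This is the imbalance parameter that governs the non-private "go with the winners" algorithms of Aldous and Vazirani [1].

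**Corollary 5.4.** *For any $\kappa_0\ge1$ and $p\in(0,1]$, there is a $(2\varepsilon+\varepsilon_0,\delta)$-DP algorithm that executes $\mathrm{poly}(h\kappa_0/(p\varepsilon))(\beta\delta)^{-O(\varepsilon/\varepsilon_0)}$ stages in expectation. If $\kappa\le\kappa_0$ and $Z_i\ge pZ_{i-1}$ for all $i$ on the actual dataset, its output is within $\beta$ of a run conditioned on surviving all $h$ stages.*

*Proof.* On a tree, (1) equals the sum over edges of the squared mass of the subtree cut off by the edge, divided by the conductance of the edge. In an ideal chain, the edge from $y\in X_i$ to its parent has conductance at least $p\,\pi_i(y)/2$. Its subtree has mass at most $\sum_{l\ge i}\pi_l(y)$. Cauchy–Schwarz gives $H(D)\le2h^3\kappa/p$, and Theorem 1.4 applies. ∎

For instance, if each stage survives with probability $1/2$, then $\kappa=1$. Random search needs $2^h$ runs, while our algorithm is polynomial in $h$.

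## 6. Conclusions

A reversible search with stable weights can be made private at about the cost of its answer, whether or not it converges. For oracle algorithms, the privacy loss is $O(\varepsilon)$ given a large enough power of $1/\delta$ calls, and is $\Theta(\varepsilon\log(1/\delta))$ given a small enough power.

Our results do not cover irreversible methods such as Bayesian optimization, and Proposition B.2 shows that any such extension must use more than the privacy of individual steps. The polynomial in Theorem 1.4 is large, and it would be valuable to bring it close to the cost of a single round trip. We also do not know whether Theorem 1.6 persists when the masses can be evaluated exactly.

## Appendix A. Deferred Proofs

### A.1. Theorem 1.4 for $\varepsilon\le2$

The proof of Lemma 4.2 applies to any pair of close searches, whether or not they come from datasets. Given two $\varepsilon$-close searches and $t\in[0,1]$, take masses $m^{1-t}(m')^t$ and off-diagonal conductances $c^{1-t}(c')^t$. By Hölder's inequality, the conductances at each state sum to at most its mass, so these define a search.

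Let $r=1400$. The searches at $t=0,1/r,\dots,1$ are consecutively $(\varepsilon/r)$-close, and their top-level masses agree up to $e^{\pm\varepsilon_1/r}$. Run Algorithm 2 with parameters $\varepsilon/r$, $\varepsilon_0/r$ and $\delta/(re^6)$. Chaining the $r$ privacy inequalities gives $(2\varepsilon_1+\varepsilon_0,\delta)$-DP, because $2\varepsilon_1+\varepsilon_0\le6$. The utility guarantee and the form of the running time are unchanged. ∎

### A.2. Proof of Lemma 5.1

Fix an ideal chain and a function $u$ with $u(o)=0$. Let $\bar u_i$ be the mean of $u(\cdot,i)$ under $\pi_i$, with $u(\cdot,0)=0$. Let $V_i$ be the contribution to $\mathrm{Dir}(u)$ of the edges between levels $i-1$ and $i$. Let $W_i$ be that of the edges within level $i$, with $W_0=0$.

The edge below $(x,i)$ has conductance $m_i(x)/(3Z_{i-1})\ge p\,\pi_i(x)/3$. For $i\ge2$ we also have $\pi_i\le\pi_{i-1}/p$, and the variance of $u(\cdot,i-1)$ under $\pi_{i-1}$ is at most $3TW_{i-1}$. Therefore
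$$|\bar u_i-\bar u_{i-1}|\le\mathbb E_{\pi_i}|u(x,i)-u(x,i-1)|+\mathbb E_{\pi_i}|u(x,i-1)-\bar u_{i-1}|\le\sqrt{3V_i/p}+\sqrt{3TW_{i-1}/p}.$$
Summing and applying Cauchy–Schwarz gives $\bar u_i^2\le6hT\,\mathrm{Dir}(u)/p$. Hence $(\sum_i\bar u_i)^2\le6h^3T\,\mathrm{Dir}(u)/p$, and (1) gives the claim. ∎

## Appendix B. Lower Bounds

### B.1. Proof of Theorem 1.6

We use a packing argument. Each state has a hidden type. On a dataset tailored to type $x$, the algorithm outputs that type about as often as its mass suggests, without noticing anything unusual. The masses of these types add up to far more than $1$.

**The hidden chain.** Let $n=\lfloor\frac14\log_2\frac1\delta\rfloor$, $h=20n+1$ and $r=\lceil5/\varepsilon\rceil$. A dataset consists of $r$ records in $\{0,1\}^n$. Let $\bar D_j$ be the mean of their $j$-th coordinates, and let $\varrho_j=100^{\bar D_j-1}$.

The types are the strings $u\in\{0,1\}^n$, each of mass $\mu_0=2^{-n}e^{n/36}$, and a type $*$ of mass $1$. Write $\mu$ for these masses. Call $u$ *low* if $|u|\le n/3$. By Hoeffding's inequality, the low strings have total mass at most $e^{-n/36}$.

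Define a chain $R_D$ on types. From a string $u$, toss a fair coin.

- On heads, move to $*$ if $u$ is low, and otherwise stay.
- On tails, choose a uniform coordinate $j$, and with probability $\varrho_j$ replace $u_j$ by a uniform bit.

From $*$, move to each low string with probability $\mu_0/2$, and otherwise stay. This chain is reversible with respect to $\mu$.

One record changes each $\varrho_j$ by a factor of at most $100^{1/r}\le e^\varepsilon$. The same bound holds for $1-\varrho_j/2$, because $\varrho_j\le1$. So it holds for every entry of $R_D$, including the diagonal.

Let $D_x$ consist of $r$ copies of $x$.

**Lemma B.1.** *If $|x|\le n/2$, then $R_{D_x}$ started at $x$ reaches $*$ within $20n$ steps, except with probability $e^{-\Omega(n)}$.*

*Proof.* Let $u_t$ be the process with moves to $*$ suppressed, and let $10n\le t\le20n$. A coordinate with $x_j=1$ has not yet been resampled with probability at most $e^{-5}$. A coordinate with $x_j=0$ has been resampled with probability at most $1/10$. Hence
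$$\mathbb E|u_t|\le\frac n2\cdot\frac{1+e^{-5}}2+\frac n{20}\le0.31n.$$
Changing the randomness of one step changes $|u_t|$ by at most $2$. By McDiarmid's inequality and a union bound, $u_t$ is low throughout this interval except with probability $e^{-\Omega(n)}$. The coin shows heads during the interval except with probability $2^{-10n}$. ∎

**The searches.** Let $\Lambda$ be a set of labels, and let $\chi$ assign types to labels so that each type has exactly $L$ labels. We will let $L\to\infty$. Level $i\ge1$ is $\{i\}\times\Lambda$, and the state $(i,z)$ has mass $\mu(\chi(z))/L$. From $(i,z)$, choose $i'=i\pm1$ uniformly.

- If $1\le i'\le h$, draw a type from $R_D(\chi(z),\cdot)$, and move to level $i'$ with a uniform label of that type.
- If $i'=0$, move to the root if $\chi(z)=*$, and otherwise stay.
- If $i'=h+1$, stay.

From the root, move with probability $1/2$ to level $1$ with a uniform label of type $*$. For every $\chi$, this search is reversible and $\varepsilon$-stable.

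The *blank search* has the same states, but every label has type $*$ and mass $1/|\Lambda|$, and the type never changes. Its level performs a simple random walk on $\{0,\dots,h\}$ with holding at the ends. So its return time is at most $2h^3$.

Let $Q=4\delta^{-c}$. By the hypothesis and Markov's inequality, on the blank search $\mathcal M$ outputs a state $v$ of level $h$ within $Q$ calls with probability at least $1/4$. Up to an event of probability $O(Q^2/L)$, all labels drawn are distinct. The states that $\mathcal M$ has seen then form a forest. The top of each tree is a state returned by a call at the root, and every other node is a child of the state at which it was requested.

**Coupling.** Given this forest, assign types independently of the run. Give type $*$ to the top of each tree, and draw each child's type from its parent's by $R_{D_x}$.

Compare this with running $\mathcal M$ on the search defined by $D_x$ and a uniformly random $\chi$. By the symmetry of $\chi$, a label that has not been seen before is uniform among the unseen labels, whatever its type. The only other way in which a type affects an answer is a refused move from level $1$ to the root. So, up to an error $O(Q^2/L)$, the two experiments can be coupled to agree whenever all nodes of level $1$ have type $*$.

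**The probability of type $x$.** Fix a forest with at most $Q$ nodes and an output node $v$ of level $h$. Let $|x|\le n/2$. We bound from below the probability that $v$ has type $x$ and all nodes of level $1$ have type $*$.

By reversibility, we may reverse the edges on the path from the top of $v$'s tree to $v$. The probability of the event is then $\mu(x)/\mu(*)=\mu_0$ times the probability that all nodes of level $1$ have type $*$, when the types in this tree are generated outward from type $x$ at $v$. The other trees are generated as before.

A node of level $1$ in $v$'s tree is at distance between $20n$ and $Q$ from $v$. Each step leaves $*$ with probability at most $e^{-n/36}$. By Lemma B.1, such a node has a type other than $*$ with probability at most $e^{-\Omega(n)}+Qe^{-n/36}$. The same bound holds for nodes in the other trees. If $c$ and $\delta_0$ are small enough, the union bound over $Q$ nodes is at most $1/2$.

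For large $L$, we conclude that
$$\mathbb E_\chi\Pr[\mathcal M\text{ outputs a state of type }x\text{ on }D_x]\ge\mu_0/8-O(Q^2/L)\ge\mu_0/10.$$

**Packing.** Fix any dataset $D_0$. It differs from each $D_x$ in at most $r$ records. Apply group privacy for each $\chi$, and then average over $\chi$. On $D_0$, the output has type $x$ with probability at least $e^{-r\varepsilon'}\mu_0/10-r\delta$.

These events are disjoint, and at least $2^{n-1}$ strings have $|x|\le n/2$. Since $\delta\le\varepsilon^2$, we have $2^nr\delta\le6\delta^{1/4}\le1$. Summing gives $e^{-r\varepsilon'}e^{n/36}/20\le2$. Therefore
$$\varepsilon'\ge\frac{n/36-\ln40}{r}=\Omega\Big(\varepsilon\ln\frac1\delta\Big).\qquad∎$$

### B.2. Private steps are not enough

**Proposition B.2.** *Let $\varepsilon\in(0,1]$ and $h\ge C/\varepsilon^2$, for a large constant $C$. Consider chains, not necessarily reversible, in which each oracle call is $\varepsilon$-DP and each call below level $h$ moves up one level. No oracle algorithm with a bounded number of calls is $(1,1/100)$-DP on all such chains and outputs a state of level $h$ with probability at least $1/2$ on all of them.*

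*Proof.* Let the dataset be a single bit. The types on level $i$ are the strings in $\{0,1\}^i$, and a step appends an $\varepsilon$-randomized response to the bit. Hide the types behind random labels as above.

As $L\to\infty$, the algorithm's view becomes independent of the types. So the type of an output on level $h$ consists of $h$ independent responses. Their majority equals the bit with probability at least $0.999$.

Averaged over labelings, the event that the output is on level $h$ and has majority $1$ has probability at least $0.49$ on one dataset and at most $0.002$ on the other. This contradicts privacy for some labeling. ∎
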